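# How Resilient Are Voting Rules to Coalitional Manipulation Beyond the Perturbed Culture?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand (2026) determined when each of twenty standard voting rules is coalitionally manipulable in large electorates drawn from the Perturbed Culture, a one-parameter family of distributions. We extend this theorem to all *monotone cultures*, a full-dimensional class that also contains the Mallows, Plackett–Luce and Bradley–Terry models. For each rule we give an explicit piecewise linear function of the culture whose sign, when nonzero, decides whether the manipulation rate tends to 0 or to 1. The two Dodgson rules need side conditions, which hold in the Perturbed Culture and in the Mallows model. We deduce that all twenty rules have a sharp phase transition under Mallows, and we locate it. Finally, the bounds given by Pair-Safe and Set-Safe Condorcet Winners remain tight at the transition in strictly monotone cultures, whereas in the Perturbed Culture the Pair-Safe bound does not.

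## 1 Introduction

When voters roughly agree on a ranking, how much agreement does a voting rule need in order to resist coalitions? The answer is known for one specific form of noise. We show that it can be obtained from a qualitative assumption alone.

### 1.1 Motivation

In the Perturbed Culture, a voter holds a reference ranking with probability $\theta$ and a uniform ranking otherwise. The main theorem of Durand [2] gives, for twenty rules, a critical value of $\theta$ at which the limiting probability of coalitional manipulation drops from 1 to 0. Its proofs use the symmetry of the noise: for instance, all pairs of opponents threaten the winner equally. Other standard models lack this symmetry. Durand asks what happens in those models, and whether the bounds given by his strengthened Condorcet winners are tight at the critical value.

### 1.2 Contributions

**A general criterion.** Theorem 4 gives a criterion for each rule in every monotone culture, with side conditions for the two Dodgson rules. The main theorem of [2] is a special case (Corollary 5). The most delicate step is an optimal manipulation of Baldwin and Nanson that uses no symmetry.

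**The Mallows model.** Theorem 6 establishes a phase transition for all twenty rules and every number $m\ge3$ of candidates.

**The critical regime.** Theorem 7 gives tightness and a Gaussian transition window in strictly monotone cultures. Proposition 8 answers the tightness question negatively in the Perturbed Culture.

### 1.3 Related Work

The closest works are [2] and its predecessor [1], which treats three rules. From them we take the strengthened Condorcet notions, the method of working near the expected profile, and the model manipulations that ours generalize. Under Impartial Culture, limiting rates were obtained by Kim and Roush [3] and by de Panafieu, Durand and Perarnau [4]; the latter prove tightness of the Super Condorcet bound for IRV. Mossel, Procaccia and Rácz [5] and Xia [6] allow general distributions, but study a transition in the size of the coalition.

Our monotonicity assumption is essentially the *complete consensus* property of ranking models [7], also known as swap-dominance [8]. For scoring rules, Plurality with Runoff and Bucklin, manipulation of a given profile is already well understood [9, 10, 11]. There, our contribution is the reduction to a single challenger and the resulting thresholds. Presburger arithmetic, which we use at the critical point, has been applied to voting algorithms by Koutecký and Talmon [12].

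### 1.4 Limitations

We have no unconditional criterion for the two Dodgson rules, and Appendix A.1 shows that the natural one fails for Simplified Dodgson. The exact criterion for Slater and Copeland assumes a particular tie-breaking rule. Spatial models and mixtures with different reference rankings need not be monotone.

### 1.5 Roadmap

Section 2 sets up the model, Section 3 states the results, and Section 4 lists open problems. All proofs are in the technical appendix.

## 2 Framework

### 2.1 Voting Theory and Model

The candidates are $1,\dots,m$, with $m\ge3$ fixed, and $r(c)$ is the position of $c$ in the ranking $r$. A profile $P$ lists the rankings of $n$ voters, and $\bar P$ is their empirical distribution. We write $W(c,d)$ for the fraction of voters preferring $c$ to $d$, and $G(c,d)=2W(c,d)-1$ for the margin. A profile is *coalitionally manipulable* (CM) under a rule $f$ if, for some $d\neq f(P)$, voters who prefer $d$ to $f(P)$ can elect $d$ by changing their ballots.

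A *culture* $\pi$ is a probability distribution on rankings. The *CM rate* $\rho(f,n,\pi)$ is the probability that $n$ independent draws from $\pi$ form a CM profile. Let $\tau_{ij}r$ be the ranking $r$ with $i$ and $j$ exchanged.

**Definition.** A culture is *monotone* if it has full support, the reference ranking $1\succ\dots\succ m$ is its unique mode, and
$$\pi(r)\ge\pi(\tau_{ij}r)\quad\text{whenever } i<j \text{ and } r \text{ ranks } i \text{ above } j. \tag{1}$$
It is *strictly monotone* if all these inequalities are strict.

The Perturbed Culture with $0<\theta<1$ is monotone. The following cultures are strictly monotone, for $0<q<1$ and $w_1>\dots>w_m>0$:

- Mallows: $\pi(r)\propto q^{\mathrm{inv}(r)}$, where $\mathrm{inv}$ counts inversions;
- Plackett–Luce: $\pi(r)=\prod_c \big(w_c/\sum_{e:\,r(e)\ge r(c)}w_e\big)$;
- Bradley–Terry: $\pi(r)\propto\prod_c w_c^{\,m-r(c)}$.

Mixtures of monotone cultures are monotone.

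A property holds *near* a distribution $Q$ if it holds for all profiles $P$ with $n$ large enough and $\bar P$ close enough to $Q$. A function $\Delta$ *governs* $f$ at $\pi$ if

- $\Delta(\pi)>0$ implies that profiles near $\pi$ are non-CM, and
- $\Delta(\pi)<0$ implies that profiles near $\pi$ are CM.

By Hoeffding's inequality, $\rho(f,n,\pi)$ then tends exponentially fast to 0 or to 1, respectively.

For distinct $d,e\ne1$ and for $j\ge3$, put
$$\mu_d=\pi(d\succ1),\qquad a_{de}=\pi(1\succ d,\,1\succ e),$$
$$\mu=\mu_2,\qquad a_j=a_{2j},\qquad b_j=\pi(1\succ2,\,j\succ2).$$

### 2.2 Voting Rules

We use the twenty rules of [2].

- *Plurality, Borda* and *Veto* are the usual scoring rules. *Maximin* maximizes $\min_dW(c,d)$. *Copeland* counts pairwise victories, a tie being worth some $\alpha\in[0,1]$.
- *Bucklin* finds the least $s$ such that some candidate is in the top $s$ of a strict majority, and elects the candidate most often in the top $s$.
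- *Young, Dodgson* and *Simplified Dodgson* minimize the number of voter deletions, adjacent swaps, or reversed individual comparisons, respectively, needed to become the Condorcet winner.
- *Kemeny* and *Slater* elect the top of a ranking minimizing the total margin, respectively the number, of the majority comparisons it contradicts.
- *IRV, Baldwin* and *Coombs* repeatedly remove the worst candidate for Plurality, Borda and Veto, respectively. *Nanson* and *Kim–Roush* repeatedly remove all candidates with below-average Borda and Veto score, respectively.
- *Plurality with Runoff* holds a duel between the two Plurality leaders. *Black* chooses the Condorcet winner and falls back on Borda.
- *Ranked Pairs* locks comparisons from strongest to weakest, skipping those that close a cycle. *Schulze* compares candidates by their widest paths in $W$.

For Slater and Copeland, ties go to the smallest index, as in the simulations of [2], unless we say otherwise. For the other rules, tie-breaking is arbitrary.

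### 2.3 Known Results

Evaluate $\mu_d$ and $a_{de}$ on $\bar P$, and suppose that 1 is the Condorcet winner. It is called

- *Pair-Safe* (PSCW) if $a_{de}>\mu_d$ for all $d,e$;
- *Set-Safe* (SSCW) if $\frac12-\mu_d>\sum_{e\ne1,d}(\frac12-a_{de})_+$ for all $d$;
- *Resistant* (RCW) if $a_{de}>\frac12$ for all $d,e$;
- *Super* (SCW) if its Plurality score is above average in every subset of at least two candidates containing it.

We use the following facts from [1, 2]. A profile with a PSCW is non-CM for Maximin, Ranked Pairs, Schulze and Young. The first three of these rules never elect $d$ when $\min_eW(1,e)>W(d,1)$. A profile with an SSCW is non-CM for Baldwin, Nanson and Kemeny. A profile with an RCW is non-CM for all Condorcet-consistent rules, and one with an SCW is non-CM for IRV.

## 3 Theoretical Results

Throughout, $\pi$ is a monotone culture.

### 3.1 Pair-Safe Condorcet Winner

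Monotonicity makes 2 the most dangerous challenger and 3 its best ally. The PSCW condition thus reduces to the positivity of
$$\Delta_{\rm P}=a_3-\mu .$$

**Proposition 1.** *The function $\Delta_{\rm P}$ governs Maximin, Ranked Pairs, Schulze and Young.*

### 3.2 Set-Safe Condorcet Winner

Likewise, the SSCW condition reduces to the positivity of
$$\Delta_{\rm S}=\Big(\tfrac12-\mu\Big)-\sum_{j\ge3}\Big(\tfrac12-a_j\Big)_+ .$$
When $\Delta_{\rm S}$ is barely negative, a coalition can push candidate 1 only slightly below the average Borda score. To eliminate 1 under Baldwin, it must then keep all the other scores almost equal. Monotonicity turns out to make this always possible.

For the Dodgson rules we use three side conditions:

- **(D1)** $b_3<\mu$;
- **(D2)** $\pi(r(2)=r(1)+1)>\frac12-\mu$;
- **(D3)** $a_{de}+\pi(1\succ d,\ r(1)=r(e)+1)>\frac12$ for all distinct $d,e\neq1$.

**Theorem 2.** *The function $\Delta_{\rm S}$ governs Baldwin, Nanson and Kemeny. It governs Simplified Dodgson provided (D1) holds when $\Delta_{\rm S}<0$. It governs Dodgson provided (D1) and (D2) hold when $\Delta_{\rm S}<0$, and (D3) holds when $\Delta_{\rm S}>0$.*

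### 3.3 Resistant Condorcet Winner

The third family of [2] splits in general. Under Slater and Copeland, one defeat is not enough to unseat candidate 1. Under Black, the coalition must also win the Borda count.

**Proposition 3.** *For $m\ge4$, the function $a_4-\frac12$ governs Slater and Copeland. For $m=3$, both are non-CM near $\pi$. Under arbitrary tie-breaking, the following hold near $\pi$: both rules are non-CM if $a_3>\frac12$, Slater is CM if $m\ge4$ and $a_4<\frac12$, and Copeland is CM if $m\ge5$ and $a_5<\frac12$.*

### 3.4 The General Criterion

The remaining rules depend on positions. Put
$$t=\pi(r(1)=1),\qquad h_e=\pi(r(e)=1,\,1\succ2),\qquad u_s=\pi(r(1)\le s<r(2)),$$
$$v_k=\pi(2\text{ is last among }1,\dots,k),\qquad v'_k=\pi(k\text{ is last among }1,\dots,k;\ 1\succ2),$$
$$F_e=2t-\mu-h_e,\qquad H_e=t+b_e-h_e-\tfrac12 .$$
For Bucklin, let $S_s(e)=\pi(r(e)\le s,\,1\succ2)$ and $X_s=\mu+S_s(2)$. Given $s$, set $A_e=\frac12-S_{s-1}(e)$ and $B_e=X_s-S_s(e)$ for $e\neq2$. Let $\beta_s$ be the least of the numbers
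$$X_s-\tfrac12,\quad A_e,\quad B_e,\quad \sum_{e\ne2}\min(\mu,B_e)-(s-1)\mu,\quad \sum_{e\ne2}\min(\mu,A_e,B_e)-(s-2)\mu .$$

**Theorem 4 (main theorem).** *For every $m\ge3$ and every monotone culture, each of the twenty rules $f$ is governed by the function $\Delta_f$ of Table 1, subject to the provisos of Theorem 2 for the two Dodgson rules.*

**Table 1.** Governing functions.

| Rule | $\Delta_f$ |
|---|---|
| IRV; Slater and Copeland for $m=3$ | $1$ |
| Maximin, Ranked Pairs, Schulze, Young | $\Delta_{\rm P}$ |
| Plurality with Runoff | $\min_{e\ge3}\max(F_e,H_e)$ |
| Baldwin, Nanson, Kemeny, both Dodgson rules | $\Delta_{\rm S}$ |
| Slater and Copeland for $m\ge4$ | $a_4-\frac12$ |
| Plurality | $t-\mu$ |
| Black | $\max(a_3-\frac12,\ \Delta_{\rm Bor})$ |
| Bucklin | $-\max_{2\le s\le m-1}\beta_s$ |
| Coombs | $\min_{3\le k\le m}\max(v_k,v'_k)-\mu$ |
| Borda | $\Delta_{\rm Bor}=\sum_{s=1}^{m-1}u_s-(m-1)\mu$ |
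| Kim–Roush | $\max(\frac1m-\mu,\ v_m-\frac1m)$ |
| Veto | $\Delta_{\rm Vet}=\sum_{e=1}^m\max\big(v_m,\ \pi(r(e)=m,\,1\succ2)\big)-1$ |

**Corollary 5** (the main theorem of [2]). *In the Perturbed Culture, each rule has the critical concentration parameter found in [2], under any tie-breaking rule (with $m\ge4$ for Slater and $m\geq5$ for Copeland).*

Other models are now a matter of substitution. Under Plackett–Luce, for example, the CM rate of the Maximin family tends to 0 if $w_1^2>w_2(w_2+w_3)$, and to 1 if $w_1^2<w_2(w_2+w_3)$.

### 3.5 Critical Dispersion in the Mallows Model

Write $[k]=1+q+\dots+q^{k-1}$. A larger $q$ means more noise, so a larger threshold means a more resilient rule.

**Theorem 6.** *Under the Mallows model, each of the twenty rules has a critical dispersion $q_c(f,m)\in[0,1]$. Its CM rate tends exponentially fast to 0 if $q<q_c$ and to 1 if $q>q_c$. The thresholds are given by Table 2.*

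**Table 2.** Mallows thresholds, with decimals rounded.

| Rule | $q>q_c$ if and only if | $\lim_{m\to\infty}q_c$ |
|---|---|---|
| IRV | never | $1$ |
| Maximin, Ranked Pairs, Schulze, Young | $q^2+q^3>1$ | $0.755$ |
| Plurality with Runoff | $F_e<0$ and $H_e<0$ for some $e$ | $0.746$ |
| Baldwin, Nanson, Kemeny, both Dodgson rules | $\Delta_{\rm S}<0$ | $0.716$, attained for $m\ge5$ |
| Slater, Copeland | $3q^3+2q^4+q^5>1+q^2$ (never if $m=3$) | $0.671$ |
| Plurality | $q^2+\dots+q^m>1$ | $0.618$ |
| Black | $q+q^2>1$ ($q^2+2q^3>1$ if $m=3$) | $0.618$ |
| Bucklin | $[m]>2$ and $[m][m-1]>[2]^2[m-2]$ | $0.618$ |
| Coombs | $q[m]>1$ | $1/2$ |
| Borda | $\sum_{1\le x<y\le m}q^{x+y-3}\big((m-1)q-y+x\big)>0$ | $0$ |
| Kim–Roush | $(m-1)q>1$ | $0$ |
| Veto | always | $0$ |

Bucklin, Plurality and Black share the limit $(\sqrt5-1)/2$. This agrees qualitatively with the data in [2], where Bucklin does better for large $m$ than the Perturbed Culture predicts.

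### 3.6 The Critical Regime

**Theorem 7.** *Let $\pi$ be strictly monotone, and let all ties be broken by index. For the Dodgson rules, assume (D1)–(D3). Let $\pi_n\to\pi$, and let $P$ consist of $n$ independent draws from $\pi_n$. With probability $1-O(n^{-1/2})$, the profile $P$ is CM if $\Delta_f(\bar P)<0$ and non-CM if $\Delta_f(\bar P)>0$. Moreover:*

1. *For the rules of Proposition 1, $\rho(f,n,\pi_n)=\Pr(\text{no PSCW})+O(n^{-1/2})$. For those of Theorem 2, the same holds with the SSCW.*
2. *Suppose that $\Delta_f(\nu)=\mathbb E_\nu\varphi$ for all $\nu$ close to $\pi$, with $\varphi\ne0$, and that $\sqrt n\,\Delta_f(\pi_n)\to x\in\mathbb R$. Then $\rho(f,n,\pi_n)\to\Phi\big(-x/\sqrt{\mathbb E_\pi\varphi^2}\big)$, where $\Phi$ is the standard normal distribution function.*

For instance, under Mallows the CM rate of the Maximin family tends to $\frac12$ at $q=q_c$. Strictness cannot be dropped.

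**Proposition 8.** *Let $\pi$ be the Perturbed Culture with $\theta=\frac17$ and any $m\ge3$. For Ranked Pairs and Schulze,*
$$\liminf_{n\to\infty}\big(\Pr(\text{no PSCW})-\rho(f,n,\pi)\big)>0 .$$

## 4 Future Work

It remains to find unconditional criteria for the two Dodgson rules, and the exact critical CM rates in the Perturbed Culture. For polarized electorates the reduction to a single challenger is no longer available, and new arguments will be needed.

# Technical Appendix

## A Examples

### A.1 Simplified Dodgson Needs a Side Condition

Let $m=4$. Place candidate 1 in positions $1,2,3,4$ with probabilities $\frac5{16},\frac5{16},\frac5{16},\frac1{16}$, and order the others uniformly. Then $\mu_d=\frac38$ and $a_{de}=\pi(1\succ d,e\succ d)=\frac5{12}$, so $\Delta_{\rm S}=-\frac1{24}$.

Up to $O(1/n)$, the penalty of $c$ per voter is $\sum_e(\frac12-W(c,e))_+$. After any attempt in favor of $d$, the penalty of $d$ is at least $\frac18$. Call the other two opponents $e,e'$, with $W(e,e')\ge\frac12$. If $W(e,1)\ge\frac12$, then $e$ has penalty at most $\frac1{12}$. Otherwise candidate 1 does. Hence $d$ loses. The gap survives adding a small weight to the reference ranking, which makes the culture monotone.

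### A.2 Proof of Proposition 8

Consider the following strict linear inequalities on a distribution $\nu$, with $a$ and $\mu$ evaluated on $\nu$:
$$a_{de}>\mu_d\ \ (d\ne m),\qquad a_{m2}<\mu_m,\qquad \nu(1\succ m,\,j\succ m)>\mu_m\ \ (1<j<m).$$
At $\pi$, both sides of each equal $\frac37$. All of them hold when $\nu$ gives weight $\frac4{11}$ to the reference ranking, $\frac2{11}$ to that ranking with 2 moved to the top, and $\frac5{11}$ to that ranking with $m$ moved to the top. They therefore define a nonempty open cone with apex $\pi$. By the multivariate central limit theorem, with probability bounded away from 0, the distribution $\bar P$ lies in this cone and 1 is the Condorcet winner.

Such a profile has no PSCW. The first inequalities exclude manipulation for any $d\ne m$, by Section 2.3. After an attempt for $m$, every edge leaving $m$ has weight less than $1-\mu_m\le W(1,m)$. So Ranked Pairs locks $1\to m$, and Schulze prefers 1 to $m$. The profile is non-CM. Since every profile with a PSCW is also non-CM, the claim follows. ∎

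## B Theoretical Preliminaries

### B.1 Manipulation Lemmas

For $d\neq1$, a *$d$-target* is a distribution $Q$ with $Q(r)\ge\pi(r)$ for every $r$ in which $1\succ d$. These weights $\pi(r)$ are its *sincere* part. The remaining weight $\mu_d$ belongs to the *manipulators*. The next lemma is a variant of those in [1, 2].

**Lemma 9.** *(a) Suppose that for all $d\ne1$, candidate $d$ loses near every $d$-target. Then profiles near $\pi$ elect 1 and are non-CM.*

*(b) If 2 wins near some 2-target, then every profile near $\pi$ that elects 1 is CM.*

*Proof.* (a) Otherwise there are profiles $P_i$ of growing size with $\bar P_i\to\pi$, and profiles $Q_i$ that elect some $d\ne1$ and agree with $P_i$ on all voters preferring 1 to $d$. (Take $Q_i=P_i$ if $P_i$ does not elect 1.) Along a subsequence, $d$ is constant and $\bar Q_i$ converges to a $d$-target, a contradiction.

(b) Assign ballots to the voters preferring 2 to 1 in the proportions used by the target, rounding to integers. ∎

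When applying (a), we use the following observation. If $d$ does not lose near $Q$, then the inequalities describing some count won by $d$ hold weakly at $Q$. This follows by passing to a subsequence on which the course of the count is constant.

### B.2 Consequences of Monotonicity

*Swapping* $i<j$ means summing (1) over an event in which $i\succ j$. The resulting inequality is strict if the event contains the reference ranking.

**Lemma 10.**

(a) *For $i<j$, $\pi(i\succ j)>\frac12$. Within any subset of candidates, first-place shares are nonincreasing in the index, with a unique maximum. Last-place shares are nondecreasing, also with a unique maximum.*

(b) *We have $\mu_d\le\mu$, and $a_{de}$ is nondecreasing in each index.*

(c) *We have $b_j\le b_3$ and $b_j<a_j$.*

(d) *For distinct $i,j\ge3$, the number $z_{ji}=\pi(1\succ2,\,j\succ i)$ satisfies*
$$z_{ji}\le a_i\qquad\text{and}\qquad z_{ji}\le b_j+a_i-b_i .$$

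(e) *We have $S_s(1)-S_s(2)=u_s$, and $S_s(j)-S_s(2)\le u_s/2$ for $j\ge3$.*

*Proof.* For (a), (b) and $b_j\le b_3$, cancel the common part of the two events and swap the two indices being compared.

Write $\pi(xyz)$ for $\pi(x\succ y\succ z)$, and similarly for four candidates. Then $a_i-b_i=\pi(12i)-\pi(i12)$. Applying $\tau_{2i}$ and then $\tau_{1i}$ maps the first event bijectively onto the second. This map never increases weight, and it strictly decreases the weight of the reference ranking. This proves (c).

The same map sends the event $12ji$ to $i1j2$. Hence
$$z_{ji}-b_j\le\pi(12ji)-\pi(i1j2)\le a_i-b_i .$$
Also $z_{ji}-a_i\le\pi(ji12)-\pi(1ij2)\le0$. This proves (d).

The identity in (e) is immediate. Rankings with 1 above both 2 and $j$ contribute at most 0 to $S_s(j)-S_s(2)$, by swapping. The others contribute $\pi(E)$, where $E=\{j\succ1\succ2,\ r(j)\le s<r(2)\}$. We inject $E$ into $\{r(1)\le s<r(2)\}$ in two ways. The first is $\tau_{1j}$. The second is the identity if $r(1)\le s$, and otherwise rearranges the three candidates, within their positions, as $1\succ2\succ j$. The images are disjoint and neither map decreases weight, so $2\pi(E)\le u_s$. ∎

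By (a) and swapping, candidate 1 wins near $\pi$ under every rule except possibly Veto and Bucklin. By (b), $\pi$ has a PSCW if and only if $\Delta_{\rm P}>0$, and an SSCW if and only if $\Delta_{\rm S}>0$. For the latter, use $a_{d2}=a_d$ and $a_{de}\ge a_e$ for $d,e\ge3$.

Let $T_s(c,Q)=Q(r(c)\le s)$.

**Lemma 11.** *For each $d$-target $Q$ with $d\ge3$, there is a 2-target $Q'$ such that, for all $s$,*
$$T_s(2,Q')\ge T_s(d,Q),\qquad T_s(d,Q')\le T_s(2,Q),\qquad T_s(e,Q')=T_s(e,Q)\ \ (e\ne2,d).$$

*Proof.* Let $R$ be the restriction of $\pi$ to $\{1\succ2,\,1\succ d\}$, and put $Q'=R+\tau_{2d}(Q-R)$. The measure $Q-R$ dominates $\pi$ on $\{2\succ1\succ d\}$. By (1), its image dominates $\pi$ on $\{d\succ1\succ2\}$, so $Q'$ is a 2-target. The inequalities follow from $T_s(2,R)\ge T_s(d,R)$. ∎

### B.3 A Family of Simple Strategies

For $3\le k\le m$, let $Q^k$ be the 2-target in which all manipulators vote
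$$2\succ\dots\succ k\succ1\succ k+1\succ\dots\succ m .$$
In $Q^k$ we have $W(2,1)=\mu$, $W(j,2)=b_j$ for $j\geq 3$, and $W(1,j)=a_j$ for $3\le j\le k$. Except possibly for the pairs $(1,j)$ with $3\le j\le k$, every duel is won strictly by the smaller index.

## C Proofs of Theoretical Results

### C.1 The Maximin Family: Proposition 1

If $\Delta_{\rm P}>0$, profiles near $\pi$ have a PSCW. Suppose that $\Delta_{\rm P}<0$, so that $b_j<a_3<\mu<\frac12$. We show that 2 wins near $Q^3$.

*Maximin.* Candidate 2 has score $\mu$, and every other score is at most $a_3$.

*Young.* Keeping the manipulators and one fewer sincere voters makes 2 the Condorcet winner, with $2\mu n+o(n)$ voters. Any other candidate can keep at most $2a_3n+o(n)$ voters.

*Schulze and Ranked Pairs.* The edges $2\to j$ for $j\ge3$ and the edge $3\to1$ are all stronger than $1\to2$, which is the strongest edge entering 2. This settles Schulze. Ranked Pairs locks every edge $2\to j$. It also locks $3\to1$, because any path of majority edges from 1 to 3 passes through 2. It therefore skips every edge entering 2. ∎

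### C.2 The Baldwin Family: Theorem 2

**The case $\Delta_{\rm S}>0$.** Profiles near $\pi$ have an SSCW, which settles Baldwin, Nanson and Kemeny.

Near a $d$-target, both Dodgson penalties of $d$ are at least $n(\frac12-\mu_d)-o(n)$. The simplified penalty of 1 is at most $n\sum_e(\frac12-a_{de})_++o(n)$, which is smaller. Under (D3), the deficit against each $e$ can be repaired using only ballots with $e$ immediately above 1, at one swap per point. The same bound then holds for Dodgson, and Lemma 9(a) applies.

**The case $\Delta_{\rm S}<0$.** Put $g=1-2\mu$ and $\delta_j=1-2a_j$. The set $L=\{j\ge3:\delta_j>0\}$ has the form $\{3,\dots,k\}$, and $\sum_{j\in L}\delta_j>g$.

*Kemeny.* In $Q^k$, the manipulators' ranking costs $g$. A ranking with $1\succ2$ contradicts, for each $j\in L$, one of the edges $2\to j$ and $j\to1$. Both have margin at least $\delta_j$, so its cost exceeds $g$. A ranking with $2\succ1$ and some $j\ne2$ on top costs at least $g+G(2,j)>g$. Thus 2 wins near $Q^k$.

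*The Dodgson rules.* In $Q^k$, the simplified penalty per voter is $g/2$ for candidate 2 and $\sum_L\delta_j/2>g/2$ for candidate 1. For $j\ge3$ it is at least $\frac12-b_3$, which exceeds $g/2$ by (D1). Dodgson penalties are at least the simplified ones, with equality for candidate 2 under (D2). Thus 2 wins near $Q^k$.

*Baldwin and Nanson.* All manipulators will rank $L\cup\{2\}$ first, in orders to be chosen, followed by $1\succ k+1\succ\dots\succ m$. Choose $\varepsilon>0$ with $2\varepsilon<\min_L\delta_j$ and $\sum_L(\delta_j-2\varepsilon)>g$.

*Step 1: placing candidate 2.* For $j\in L$, let $y_j=a_j-b_j+\varepsilon>0$. Since $b_j\ge\pi(j12)=1-\mu-a_j$, we have $y_j\le\mu-\delta_j+\varepsilon<\mu$. Index the manipulators by $x\in[0,\mu]$, and let $x$ rank $j$ above 2 exactly when $x<y_j$. Then
$$G(j,1)=\delta_j,\qquad G(2,j)=\delta_j-2\varepsilon>0. \tag{2}$$
Each manipulator has now split $L$ into a block above 2 and a block below 2.

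*Step 2: each pair in $L$ could be tied.* For distinct $i,j\in L$, the weight already committed to $j\succ i$ is $z_{ji}+(y_j-y_i)_+$. By Lemma 10(d), this is at most $a_i$ if $y_j\le y_i$, and at most $a_j$ otherwise. In either case it is below $\frac12$. The uncommitted weight consists of the manipulators who have $i$ and $j$ in the same block. So there are $p_{ij}=1-p_{ji}\in[0,1]$ such that the pair would be tied if these manipulators preferred $i$ to $j$ in proportion $p_{ij}$.

*Step 3: realizing the total scores.* The numbers $p_{ij}$ need not come from a distribution on rankings, but their row sums do. Namely, for every $K\subseteq L$, the vector $(\sum_{j\in K\setminus\{i\}}p_{ij})_{i\in K}$ is a convex combination of Borda vectors of rankings of $K$. This classical property of the permutohedron follows by separation: for any real numbers $\lambda_i$,
$$\sum_{i\in K}\lambda_i\sum_{j\in K\setminus\{i\}}p_{ij}\le\sum_{\{i,j\}\subseteq K}\max(\lambda_i,\lambda_j),$$
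and the ranking by decreasing $\lambda_i$ attains the right-hand side. Only finitely many splits occur in Step 1. Order each block of each split according to such a mixture. This gives
$$\sum_{i\in L\setminus\{j\}}G(j,i)=0\qquad(j\in L). \tag{3}$$

*Step 4: the count.* A candidate has an above-average Borda score exactly when the sum of its margins is positive. By (2) and (3), within $\{1,\dots,k\}$ this sum is $2\varepsilon$ for each $j\in L$, and $\sum_L(\delta_j-2\varepsilon)-g>0$ for candidate 2. These candidates also beat every candidate of index greater than $k$. Hence, under either rule, no member of $L\cup\{2\}$ is eliminated in a round in which 1 takes part. Once 1 is gone, 2 is the Condorcet winner and is elected. All the inequalities used in this step are strict, so 2 wins near this target. ∎

### C.3 Slater and Copeland: Proposition 3

Suppose that $m=3$ or $a_4>\frac12$. Near a $d$-target, 1 beats $d$, and by Lemma 10(b) it beats every $e$ with $\max(d,e)\ge4$. So it fails to beat at most one candidate. Its Copeland score is at least $m-2$, while that of $d$ is at most $m-2$. In a ranking headed by $d$, moving 1 to the top does not increase the Slater cost. In both cases the tie-breaking rule excludes $d$.

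Suppose that $a_4<\frac12$, and consider profiles near $Q^4$. For Slater, the manipulators' ranking costs 1. A ranking with $1\succ2$ costs at least 2, because of the paths $2\to3\to1$ and $2\to4\to1$. A ranking with $2\succ1$ that is not headed by 2 also costs at least 2. So 2 wins without a tie. For Copeland, candidate 2 scores $m-2$, candidate 1 scores $m-3$, and no score exceeds $m-2$. So 2 wins.

Now allow arbitrary tie-breaking. If $a_3>\frac12$, there is an RCW. It remains to treat Copeland when $a_5<\frac12$. The manipulators rank 2 first, then $453$, $534$ or $345$, then $1\succ6\succ\dots\succ m$. Give these three ballots weights strictly below
$$\tfrac12-z_{43},\qquad\tfrac12-z_{54},\qquad\tfrac12-z_{35},$$
respectively, with total $\mu$. This is possible: the first two bounds are at least $\mu/2$ by swapping, and the third is at least $\frac12-a_5>0$. The result is a strict cycle $3\to4\to5\to3$. Candidate 2 has one defeat, and every other candidate has at least two. ∎

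### C.4 The Remaining Rules: Theorem 4

We use Lemma 9 throughout. Here “$d$ can win” means that $d$ does not lose near some $d$-target.

**IRV.** By Lemma 10(a), candidate 1 is an SCW near $\pi$.

**Plurality.** In a $d$-target, $d$ scores at most $\mu$ and 1 scores at least $t$. In $Q^m$, candidate 2 scores $\mu$ and every other candidate scores at most $t$.

**Plurality with Runoff.** If $d$ can win, its runoff opponent is some $e\neq1$, and both have first-place weight at least $t$. Counting first places, and then the votes for $e$ in the runoff, gives
$$2t\le\pi(d\succ1\text{ or }r(e)=1),\qquad t+\pi(1\succ d,\ e\succ d,\ r(e)>1)\le\tfrac12 .$$
If $d\ne2$, exchange the labels 2 and $d$ in both events, so that $e$ becomes $d$ when $e=2$. By swapping, the first probability does not decrease and the second does not increase. Hence $F_{e'}\le0$ and $H_{e'}\le0$ for some $e'\ge3$.

Conversely, let $F_e<0$ and $H_e<0$. Manipulators of weight $t-h_e+\varepsilon$ rank $e$ first, and the others rank 2 first. For small $\varepsilon>0$, exactly these two candidates score more than $t$. In the runoff, $e$ receives $\frac12+H_e+\varepsilon<\frac12$.

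**Borda.** The Borda score is $\sum_{s<m}T_s$. In a 2-target, the score of 2 minus that of 1 is at most $-\Delta_{\rm Bor}$. If $\Delta_{\rm Bor}>0$, Lemma 11 then shows that no $d$ can win.

If $\Delta_{\rm Bor}<0$, the manipulators rank 2 first, 1 last, and the others uniformly. Candidate 2 leads 1 by $-\Delta_{\rm Bor}$. By Lemma 10(e), it leads each $j\ge3$ by at least
$$\tfrac{m-1}2\mu-\tfrac12\textstyle\sum_su_s=-\tfrac12\Delta_{\rm Bor}>0 .$$

**Black.** In a $d$-target, $d$ loses to 1. It can therefore win only if there is no Condorcet winner and it wins under Borda. This is impossible if $a_3>\frac12$ or $\Delta_{\rm Bor}>0$. If $a_3<\frac12$ and $\Delta_{\rm Bor}<0$, use the Borda manipulation above. It leaves no Condorcet winner, since 1 beats 2, 3 beats 1, and 2 beats all the others.

**Veto.** If some $d$ can win, Lemma 11 gives a 2-target in which 2 has weakly fewest vetoes. It has at least $v_m$ vetoes. Each candidate then has at least its term in the sum defining $\Delta_{\rm Vet}$, so $\Delta_{\rm Vet}\le0$.

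If $\Delta_{\rm Vet}<0$, the manipulators bring each $e\ne2$ up to that term and spread the surplus equally among these candidates. Then 2 wins strictly. If instead the sincere winner is not 1, a small fraction of the voters holding the reference ranking move their vetoes from $m$ to $2,\dots,m-1$, equally. By Lemma 10(a), this elects 1.

**Bucklin.** The count always stops by round $m-1$. If some $d$ can win at round $s$, Lemma 11 gives a 2-target with
$$T_s(2)\ge\tfrac12,\qquad T_s(e)\le T_s(2),\qquad T_{s-1}(e)\le\tfrac12\qquad(e\ne2).$$
Here $s\ge2$, because $\mu<\frac12$. Exchanging 2 with the top candidate of each manipulator preserves these inequalities and makes $T_s(2)=X_s$. Let $x_e$ and $y_e$ be the weights of manipulators ranking $e$ in their top $s-1$ and top $s$. Then
$$0\le x_e\le y_e\le\mu,\quad x_e\le A_e,\quad y_e\le B_e,\quad \sum_{e\ne2}x_e=(s-2)\mu,\quad\sum_{e\ne2}y_e=(s-1)\mu . \tag{4}$$
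This implies $\beta_s\ge0$.

Conversely, let $\beta_s>0$. Then (4) is solvable even with all $A_e,B_e$ slightly decreased: first choose $x_e\le\min(\mu,A_e,B_e)$, and then $y_e\in[x_e,\min(\mu,B_e)]$. For each $e\neq2$, spread $x_e/\mu$ evenly over positions $2,\dots,s-1$, put $(y_e-x_e)/\mu$ on position $s$, and spread $1-y_e/\mu$ evenly over the later positions. The resulting matrix is doubly stochastic. By Birkhoff's theorem, it is realized by a mixture of ballots with 2 first. No opponent then has a majority before round $s$, and at round $s$ candidate 2 has a majority and a strict lead.

If the sincere winner is not 1, the majority who prefer 1 to it can elect 1 by ranking it first.

**Coombs.** Suppose that $d$ can win. Let $K\ni1,d$ be the set from which 1 is eliminated, and let $k=\max K$. Then $k\ge3$, since 1 beats 2. In this round, 1 has at most $\mu$ vetoes. Candidate $d$ has at least $\pi(d\text{ last among }1,\dots,k)\ge v_k$. Candidate $k$ has at least $\pi(k\text{ last among }1,\dots,k;\ 1\succ d)$. This is at least $v'_k$, trivially if $d\in\{2,k\}$ and by swapping otherwise. So $\mu\ge\max(v_k,v'_k)$.

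Conversely, suppose that $\mu>\max(v_k,v'_k)$, and consider $Q^k$. By Lemma 10(a), candidates $m,\dots,k+1$ are eliminated first. Then 1 has $\mu$ vetoes, 2 has $v_k$, and every other candidate has at most $v'_k$. So 1 is eliminated, followed by $k,\dots,3$.

**Kim–Roush.** Consider a $d$-target. If $\mu<\frac1m$, candidate 1 has strictly fewer vetoes than average as long as $d$ is present. If $v_m>\frac1m$, candidate $d$ is eliminated at once. In either case $d$ loses.

If $\mu>\frac1m>v_m$, the first round in $Q^m$ eliminates 1 but not 2. Afterwards 2 has at most its sincere share of vetoes, which is strictly below average by Lemma 10(a). So 2 wins. ∎

For applications, we record when the Bucklin criterion simplifies.

**Lemma 12.** *We have $\Delta_{\rm Buc}>0$ if $t>\frac12$, or if $X_2>\frac12$ and $u_2>\mu$. We have $\Delta_{\rm Buc}<0$ if $t<\frac12$ and one of the following holds:*

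- *$m=3$ and $\Delta_{\rm Vet}<0$;*
- *the least $s$ with $X_s>\frac12$ satisfies $s\le m/2$, and $u_i<\mu$ for $2\le i\le s$.*

*Proof.* If $t>\frac12$, then $A_1<0$ for every $s$. If $X_2>\frac12$ and $u_2>\mu$, then $S_2(1)>X_2>\frac12$. So $B_1<0$ for $s=2$, and $A_1<0$ for $s\ge3$.

Now let $t<\frac12$, so that all $A_e$ are positive for $s=2$. If $m=3$, then $X_2=1-v_3>\frac12$, $B_1=\mu-v_3$ and $B_3=\mu+v'_3-v_3$. Hence $\sum_e\min(\mu,B_e)-\mu=-\Delta_{\rm Vet}>0$, which also forces $B_1,B_3>0$.

In the second case, Lemma 10(e) gives $B_1>0$ and $B_j>\mu/2$ for $j\ge3$. For $s\ge3$, the same bounds hold for the $A_e$, because $X_{s-1}\le\frac12$. Since $(m-2)\mu/2\ge(s-1)\mu$, we get $\beta_s>0$. ∎

### C.5 The Perturbed Culture: Corollary 5

The unanimous case $\theta=1$ is trivial. Put $\eta=1-\theta>0$. Then
$$\mu=\tfrac\eta2,\quad a_{de}=\theta+\tfrac\eta3,\quad b_j=\tfrac\eta3,\quad t=\theta+\tfrac\eta m,\quad h_e=\tfrac\eta{2m},$$
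$$v_k=\tfrac\eta k,\quad v'_k=\theta+\tfrac\eta{2k},\quad u_s=\theta\,\mathbf 1_{s=1}+\eta\tfrac{s(m-s)}{m(m-1)} .$$
The functions $\Delta_{\rm P}$, $\Delta_{\rm S}$ and $a_j-\frac12$ change sign at $\frac17$, $\frac{m-2}{4m-5}$ and $\frac14$. Those for Plurality, Coombs, Borda and Kim–Roush change sign at $\frac{m-2}{3m-2}$, $\frac{m-1}{3m-1}$, $\frac{m-2}{m+1}$ and $\frac{m-2}m$. Black has threshold $\min(\frac14,\frac{m-2}{m+1})=\frac14$. Since all $a_j$ are equal, Proposition 3 covers arbitrary tie-breaking.

For Plurality with Runoff, $H_e=F_e/3-\theta/6$, so the threshold is the zero $\frac{m-3}{5m-3}$ of $F_e$. For Veto, $\Delta_{\rm Vet}=-\min(\theta,\frac\eta{2m})<0$. For Bucklin, $X_2>\frac12$ and $u_2\le\frac\eta3<\mu$. Lemma 12 therefore places the threshold at $t=\frac12$, that is, at $\frac{m-2}{2m-2}$.

Conditions (D1) and (D2) are immediate. The left side of (D3) is $\theta+\frac\eta3+\frac\eta{2m}$. It increases with $\theta$, and at $\theta=\frac{m-2}{4m-5}$ it exceeds $\frac12$ by $\frac{2m-3}{2m(4m-5)}$. ∎

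### C.6 The Mallows Model: Theorem 6

We use three standard consequences of counting inversions.

- A ranking can be drawn from the top, choosing the $i$-th smallest of the $k$ remaining candidates with probability $q^{i-1}/[k]$. It can be drawn symmetrically from the bottom.
- The restriction to an interval of candidates is again Mallows. The number of candidates above the smallest one is independent of the order of the others, and equals $i$ with probability proportional to $q^i$. The same holds for the number below the largest one.
- Exchanging 1 and 2 in a ranking with $1\succ2$ multiplies its probability by $q$.

They give $\pi(r(1)=x,\,r(2)=y)=q^{x+y-3}/([m][m-1])$ for $x<y$, and
$$\mu=\frac q{[2]},\quad t=\frac1{[m]},\quad h_e=\frac{q^{e-1}}{[2][m]},\quad v_k=\frac{q^{k-2}}{[k]},\quad v'_k=\frac1{[2][k]},$$
$$u_s=\frac{q^{s-1}[s][m-s]}{[m][m-1]},\qquad S_s(2)=\frac{[s][s-1]}{[2][m][m-1]} .$$
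Let $c_j=\pi(1\succ j,\,2\succ j)$ and $N=j-1$. Inserting $j$ into the ranking of $1,\dots,N$ gives $\pi(j\succ1,\,j\succ2)=q^Nc_j$ and
$$[j]\,c_j=\sum_{s=0}^{N-1}\frac{q^s[N-s][N-1-s]}{[N][N-1]},\qquad a_j=\frac{1-q^Nc_j}{[2]},\qquad b_j=\frac{1-c_j}{[2]} . \tag{5}$$
With $q=e^{-2\gamma}$, we have $q^{s/2}[l-s]/[l]=\sinh((l-s)\gamma)/\sinh(l\gamma)$, which is nondecreasing in $q$. So $[j]c_j$ is nondecreasing. Since $q^N/[j]$ is increasing, $a_j$ is decreasing in $q$.

**Direct cases.** We have $a_3=1/[3]$ and $a_4=([3]+q^2)/([3][4])$. Also $v_k<\mu$ and $v_m<\frac1m$. Substitution gives the rows for the Maximin family, Slater, Copeland, Plurality, Coombs and Kim–Roush, each with a single sign change.

**Veto.** We have
$$[m]\Delta_{\rm Vet}=2q^{m-2}+\sum_{i=0}^{m-3}\max\big(q^{m-2},q^i/[2]\big)-[m].$$
Bounding the terms with $i\ge1$ by $q^i$ shows that this is at most $q(1-q)+\max(q,1/[2])-1<0$.

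**The Baldwin family.** By (5), $\Delta_{\rm S}$ is strictly decreasing in $q$. It is positive near 0 and negative near 1. At $q=0.72$, to five decimals,
$$\tfrac12-\mu=0.08140,\quad a_3=0.44675,\quad a_4=0.47158,\quad a_5=0.49316,\quad a_6=0.51149 .$$
Hence the zero of $\Delta_{\rm S}$ is below $0.72$ for $m\ge4$, and it does not depend on $m$ for $m\ge5$.

Condition (D1) holds because $b_3=q/[3]$. Condition (D2) holds because
$$\pi(r(2)=r(1)+1)=\frac{(1-q)(1+q^{m-1})}{(1+q)(1-q^m)}>1-2\mu .$$
For $m=3$, the left side of (D3) is $1-\mu_d>\frac12$. For $m\geq4$, let $q\le0.72$ and $j=\max(d,e)$. Since $a_{de}\ge a_j$, we need only consider $j\le5$ and $q\ge(\sqrt5-1)/2$. Candidate $e$ is first among $1,\dots,j$ with probability $q^{e-1}/[j]$, and 1 is then drawn next with probability at least $1-q$. So the second term of (D3) is at least $0.28\,q^{j-1}/[j]$. For $j=3,4,5$, this exceeds $0.0534$, $0.0295$ and $0.017$. The corresponding deficits $\frac12-a_j$ are below $0.0533$, $0.0285$ and $0.007$.

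**Borda and Black.** We have $\Delta_{\rm Bor}=-R(q)/([m][m-1])$, where $R$ is the polynomial in the Borda row of Table 2. For $m=3$ and $m=4$, it equals $-1+q^2+2q^3$ and $-1+q-q^2+4q^3+2q^4+3q^5$. Both are increasing.

Let $m\ge5$, and let $N_\sigma$ count the pairs $x<y$ with sum $\sigma$. The coefficient of $q^{\sigma-3}$ in $R$ is $(m-1)N_{\sigma-1}$ minus the sum of the gaps $y-x$ of those pairs. It is nonnegative if $N_\sigma\le N_{\sigma-1}$. Otherwise $N_\sigma=N_{\sigma-1}+1$ and the gaps are $1,3,\dots,2N_\sigma-1\le m-1$. The coefficient is then $(m-1)(N_\sigma-1)-N_\sigma^2$, which is nonnegative unless $\sigma=3$. So $R=-1+(m-3)q+\cdots$ is increasing, and its zero is at most $1/(m-3)$.

The threshold of Black is the larger of this zero and $(\sqrt5-1)/2$. The former is larger only for $m=3$.

**Bucklin.** For $m=3$, Lemma 12 gives the condition $[3]>2$, as in the table. Let $m\ge4$. The inequality $X_s>\frac12$ reads $2[s][s-1]>(1-q^m)[m-1]$. It holds at $s=\lfloor m/2\rfloor$, because $2[s]>[2s]\ge[m-1]$.

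If it fails at $s=2$, then $2[2]<[m-1]<1/(1-q)$. This gives $q>0.7$ and $[m-1]>3.4$. Since $[i]+q^i[m-i]=[m]$, we then have, for all $i$,
$$u_i\le\frac{[m]}{4q[m-1]}=\frac14+\frac1{4q[m-1]}<0.36<\mu .$$
In all cases, Lemma 12 therefore gives $\Delta_{\rm Buc}<0$ if $t<\frac12$ and $u_2<\mu$, and $\Delta_{\rm Buc}>0$ if either inequality is strictly reversed. These are the two conditions of Table 2. The first is monotone in $q$. The coefficients of $[m][m-1]-[2]^2[m-2]$ are nonpositive up to degree 2 and nonnegative afterwards, so the second also changes only once.

**Plurality with Runoff.** Fix $e\geq3$ and put $N=e-1$. We have
$$[2][m]F_e=2+2q-q[m]-q^N,\qquad [2]H_e=\frac{1+q-q^N}{[m]}+\frac{1-q}2-c_e .$$
By Descartes' rule of signs, $F_e$ changes sign at most once, from positive to negative. Consider the range where $F_e\le0$. There $q/(1-q)+q^2-2q>2$, which forces $q>0.74$. Also $(1+q-q^N)/[m]<q/2$, so $[2]H_e<\frac12-c_e$.

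Suppose first that $Nq^{N-1}\le1$, which forces $N\ge8$. In (5), use $(1-x)(1-y)\ge1-x-y$ in the numerators and drop two factors smaller than 1 from the denominator. This yields
$$c_e\ge\frac{1-q^N-(1-q^2)Nq^{N-1}}{1-q^N}\ge1-\frac{[2]}{[N]}\ge1-\frac1{1+q^2+q^4+q^6}>\frac12 ,$$
so $H_e<0$. For the larger values of $q$, where $Nq^{N-1}\ge1$, the function
$$[e][2]H_e=\frac{[e]}{[m]}(1+q-q^N)+\frac{1-q^e}2-[e]c_e$$
is strictly decreasing, term by term. Hence $\max(F_e,H_e)$ is positive below some $q_e\le1$ and negative above it, and $q_c=\min_eq_e$.

As $m\to\infty$, the zero of $F_3=\min_eF_e$ tends to the root $0.7459\ldots$ of $q+3q^2-q^3=2$. There the limit of $H_3$ is negative, about $-0.003$, so this root is the limit of $q_c$. ∎

### C.7 The Critical Regime: Theorem 7

Identify a profile with its vector $\mathbf n\in\mathbb N^{m!}$ of ranking counts. For fixed $m$, the statement “$f$ elects $c$” is expressible in Presburger arithmetic. Indeed, it is a Boolean combination of linear inequalities, up to rounding for Simplified Dodgson. The exceptions are Young and Dodgson, whose penalties are values of integer programs with fixed coefficients and a fixed number of variables. Hence “$\mathbf n$ is CM” is expressible as well.

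By Presburger's quantifier elimination theorem, this statement is equivalent to a Boolean combination of finitely many inequalities $\ell(\mathbf n)\ge c$ and linear congruences modulo some $M$. Here each $\ell$ is a nonzero linear form.

Call $\mathbf n$ *generic* if $|\ell(\mathbf n)|>|c|$ for each of these inequalities. In that case, for every integer $k\ge0$, the profile $(1+kM)\mathbf n$ satisfies the same inequalities and congruences as $\mathbf n$. It thus has the same CM status, and it has the same empirical distribution $\bar P$. If $\bar P$ is monotone and satisfies the side conditions, apply Theorem 4 to the culture $\bar P$ and let $k\to\infty$. It follows that a nonzero $\Delta_f(\bar P)$ decides the status of $\mathbf n$ itself.

Strict monotonicity and (D1)–(D3) are open conditions, so $\bar P$ inherits them from $\pi$ except with exponentially small probability. For a nonzero form $\ell$, the variable $\ell(\mathbf n)$ is either a nonzero multiple of $n$, or a sum of $n$ bounded independent variables with variance bounded below. By the Berry–Esseen theorem, it lies in a fixed bounded interval with probability $O(n^{-1/2})$. So $\mathbf n$ is generic with probability $1-O(n^{-1/2})$, which proves the first assertion.

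The same estimate applies to $\Delta_{\rm P}$ and to each linear piece of $\Delta_{\rm S}$. These functions therefore vanish at $\bar P$ with probability $O(n^{-1/2})$. On monotone distributions, their positivity is equivalent to the existence of a PSCW and of an SSCW, respectively. This gives item 1. Item 2 follows from the central limit theorem for $\mathbb E_{\bar P}\varphi$, since $\mathbb E_\pi\varphi=0$. ∎
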